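\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Bounded solutions of the archetypal equation]{{\small Probability Theory}\\ \vspace{1cm}
Exponential functionals and bounded solutions of the archetypal equation with rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the equation $y(x)=\E[y(ax+b)]$, with non-degenerate random coefficients, has a non-constant bounded solution. In the critical case $\E\log|a|=0$, left open by Derfel in 1989, there is none, whatever the tails of $b$. In the two other cases, under a logarithmic moment condition, the answer is given by an exponential functional. If $\E\log|a|>0$, it provides a Poisson formula for all solutions. If $\E\log|a|<0$, non-constant bounded measurable solutions exist if and only if its law has Hausdorff dimension less than one. This gives a negative answer to a question of Brofferio on the Poisson boundary of the affine group.

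\vspace{0.5cm}

\noindent\textsc{R\'esum\'e.} \textbf{Fonctionnelles exponentielles et solutions born\'ees de l'\'equation arch\'etype.} Nous d\'eterminons quand l'\'equation $y(x)=\E[y(ax+b)]$ admet une solution born\'ee non constante. Il n'y en a pas dans le cas critique. Dans le cas dilatant, une formule de Poisson donne toutes les solutions. Dans le cas contractant, il en existe si et seulement si la loi stationnaire est de dimension strictement inf\'erieure \`a un.
\end{abstract}

\maketitle

\section*{Version fran\c{c}aise abr\'eg\'ee}
Soit $x\mapsto ax+b$ une application affine al\'eatoire v\'erifiant l'hypoth\`ese {\bf H} ci-dessous, et soit $K=\E\log|a|$. Les solutions born\'ees de $y(x)=\E[y(ax+b)]$ sont les fonctions invariantes d'un processus d'Ornstein--Uhlenbeck \`a temps discret. Si $K=0$, nous montrons qu'elles sont constantes presque partout, sans condition de moment sur $b$. Supposons ensuite $\log^+|b|$ int\'egrable. Si $K>0$, elles s'\'ecrivent $\E[f(x+\Sigma)]$, o\`u $\Sigma$ est une fonctionnelle exponentielle et $f$ est invariante par les homoth\'eties de rapport $a$. Si $K<0$, elles sont toutes constantes exactement lorsque la loi stationnaire est de dimension de Hausdorff un. La preuve repose sur la convergence des agrandissements de cette loi le long des trajectoires.

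\section{Introduction}
Let $g(x)=ax+b$ be a random element, with law $\mu$, of the group $G$ of invertible affine maps of $\R$. We are interested in the bounded solutions of
\begin{equation}\label{eq:ae}
y(x)=\E[y(ax+b)],\quad x\in\R.
\end{equation}
Bogachev, Derfel and Molchanov \cite{BDM1} call this the \emph{archetypal equation}. It contains the Choquet--Deny equation, the balanced pantograph equations, the integrated refinement equations of wavelet theory and the equations for the distribution functions of self-similar measures. The Liouville problem is to decide when all its bounded solutions are constant. The following condition is assumed throughout.

\vspace{0.2cm}
\noindent{\bf H}: $\E\bigl|\log|a|\bigr|<\infty$, $\P(|a|\neq1)>0$, and $\P(ac+b=c)<1$ for every $c\in\R$.
\vspace{0.2cm}

\noindent The last two requirements exclude degenerate cases, treated in \cite[Section 2]{BDM1}. We set $K=\E\log|a|$.

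Suppose first that $\E\log^+|b|<\infty$. By the results of Derfel \cite{Der}, as extended in \cite{BDM2}, bounded continuous solutions are constant if $K<0$, and a non-constant one exists if $K>0$ and $a>0$. Derfel left open the critical case $K=0$. There, the Liouville property was obtained for pantograph equations, for uniformly continuous solutions, and for discrete equations whose slopes are powers of a single number \cite{BDMO,BDM1}. The case $K>0$ with $\P(a<0)>0$ is stated as open in \cite{BDM2}, see also \cite{Sud}.

A second line of work concerns harmonic functions on the group itself. For $a>0$ and $\E\log^+|b|<\infty$, Raugi identified the Poisson boundary of the random walk with step $g^{-1}$ when $K\geq0$, see \cite[Section 4.5 and Theorem 5.7]{Bab}. Under these restrictions, parts (i) and (ii) of Theorem \ref{thm:main} can be deduced from his results, and our contribution to these parts is to allow slopes of both signs and, when $K=0$, an arbitrary $b$. For $K<0$ and singular $\mu$, the boundary is listed as an open problem by Brofferio \cite{Bro}, who determined it for walks on Baumslag--Solitar groups. Our principal result, part (iii), concerns this regime. It states that the Liouville property for measurable solutions is equivalent to the full dimension of the stationary law.

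Our approach is related to an idea of Patie \cite{Pat}. He computes the law of an exponential functional by recognizing it as an invariant function of a transient Ornstein--Uhlenbeck process, obtained by rescaling. We use a similar correspondence in the other direction. The solutions of \eqref{eq:ae} are the invariant functions of a discrete Ornstein--Uhlenbeck process, and we study them through the law of an exponential functional. When $K<0$ this process is recurrent. We make it transient by keeping the scale as a second coordinate. The Poisson integral of the law of the exponential functional is then an invariant function for the dual dynamics, and the solutions are built from it.

Section 2 contains the statements and their proofs. Section 3 gives consequences for self-similar measures and for the affine group, and Section 4 returns to the pantograph equation.

\section{Main result}
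Let $g_k(x)=a_kx+b_k$, $k\in\Z$, be the coordinates of $(\Omega,\P)=(G,\mu)^{\Z}$. Let $\theta$ be the shift, write $V^\theta=V\circ\theta$, and set $\cF_n=\sigma(g_1,\dots,g_n)$. With $A_n=a_1\cdots a_n$ and $S_n=\log|A_n|$, the Ornstein--Uhlenbeck process started at $x$ is
\[
L_n(x)=g_n\circ\cdots\circ g_1(x)=A_n(x+\Sigma_n),\qquad \Sigma_n=\sum_{k=1}^n\frac{b_k}{A_k}.
\]
Suppose that $\E\log^+|b|<\infty$. If $K>0$, then $\Sigma_n$ converges a.s.\ to the exponential functional $\Sigma$. If $K<0$, it is the exponential functionals of the past,
\[
Z_n=b_n+a_nb_{n-1}+a_na_{n-1}b_{n-2}+\cdots,\quad n\in\Z,
\]
which converge. They satisfy $Z_n=g_n(Z_{n-1})$ and have a common law $\nu$. We write $\dim\nu$ for the infimum of the Hausdorff dimensions of the Borel sets of full $\nu$-measure.

Let $\Lambda$ be the closed subgroup of $\R^*$ generated by the support of $a$. Let $\cS$ be the space of real $y\in L^\infty(\R,dx)$ which satisfy \eqref{eq:ae} almost everywhere. A continuous element of $\cS$ satisfies it everywhere.

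\begin{thm}\label{thm:main}
Assume {\bf H}.
\begin{enumerate}
\item[(i)] If $K=0$, every element of $\cS$ is constant.
\item[(ii)] If $K>0$ and $\E\log^+|b|<\infty$, the formula
\[
y(x)=\E[f(x+\Sigma)]
\]
defines an isometry from $\{f\in L^\infty(\R):f(\lambda\,\cdot)=f\text{ for all }\lambda\in\Lambda\}$ onto $\cS$. Non-constant solutions exist if and only if $\Lambda\neq\R^*$, and some of them are then continuous.
\item[(iii)] If $K<0$ and $\E\log^+|b|<\infty$, every element of $\cS$ is constant if and only if $\dim\nu=1$. If $\dim\nu<1$, the space $\cS$ is infinite dimensional.
\end{enumerate}
\end{thm}

One might expect that, for continuous solutions, a moment condition which is superfluous when $K=0$ is also superfluous when $K<0$. This is not so.

\begin{thm}\label{thm:ex}
There is a non-negative integer-valued random variable $\beta$, with $\E(\log^+\beta)^{1/6}<\infty$, for which $y(x)=\E[y((x+\beta)/2)]$ has a non-constant bounded continuous solution.
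\end{thm}

\subsection{The critical and expanding cases}
An \emph{invariant field} is a bounded measurable function $Y(x,\omega)$, depending on $\omega$ through $(g_k)_{k\geq1}$ only, such that $Y(x)=Y^\theta(g_1x)$ for a.e.\ $(x,\omega)$. Let $\cH=L^2(\R,e^{-|x|}dx)$. Translations form a strongly continuous group on $\cH$. The next lemma is classical.

\begin{lem}\label{lem:field}
For $y\in\cS$, the sequence $F_n=y\circ L_n$ converges in $\cH$, a.s., to an invariant field $F$, and $\sum_n\E\|F_{n+1}-F_n\|_{\cH}^2<\infty$. The map $y\mapsto F$ is a linear bijection from $\cS$ onto the invariant fields. It preserves the essential supremum norm, and its inverse is $Y\mapsto\E[Y(\cdot)]$.
\end{lem}

\begin{proof}
By \eqref{eq:ae}, $(F_n)$ is a bounded martingale in the Hilbert space $\cH$. This gives the convergence, the summability and $\E F=y$. Invariance follows from $F_{n+1}=F_n^\theta\circ g_1$. Conversely, let $Y$ be invariant and $y=\E Y$. Then $Y=Y^{\theta^n}\circ L_n$, so that $\E[Y\,|\,\cF_n]=y\circ L_n$. Hence $y\in\cS$ and $F=Y$. Neither map increases the norm.
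\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We use the method of periods of Azencott and Raugi, see \cite{Rau}. Let $g,g'$ be two further independent maps with law $\mu$. The maps $\gamma=g'\circ g$ and $\gamma'=g\circ g'$ have the same slope, so $\gamma'(x)=\gamma(x+\delta)$ for some random $\delta$. We have $\P(\delta\neq0)>0$. Otherwise all the elements of the support of $\mu$ would commute. One of them has a unique fixed point, which would be fixed by all, contrary to {\bf H}.

Let $y\in\cS$, $U_n=y\circ\gamma\circ L_n$ and $U_n'=y\circ\gamma'\circ L_n$. Both $U_n-F_n$ and $U_n'-F_n$ have the law of $F_{n+2}-F_n$. By the summability in Lemma \ref{lem:field}, both $U_n$ and $U'_n$ converge a.s.\ to $F$. Since
\[
U_n'(x)=U_n(x+\delta/A_n),
\]
every finite limit point of $(\delta/A_n)$ is a period of $F$.

By the Chung--Fuchs theorem \cite{CF}, the centered walk $(S_n)$ is recurrent. Its limit points thus form, a.s., the closed group generated by the support of $S_1$, which is unbounded. On $\{\delta\neq0\}$, the function $F$ therefore has arbitrarily small non-zero periods, and is constant a.e. As $\delta$ is independent of $F$, this holds a.s., and $y=\E F$ is constant.
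\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We have $g_1(x)+\Sigma^\theta=a_1(x+\Sigma)$. Hence $f(x+\Sigma)$ is an invariant field whenever $f$ is $\Lambda$-invariant. Conversely, let $F$ be an invariant field and $\tilde F(u)=F(u-\Sigma)$. Then $\tilde F(u)=\tilde F^\theta(a_1u)$, so $f=\E\tilde F$ satisfies $f(u)=\E f(au)$ a.e. By the Choquet--Deny theorem \cite{CD} on the abelian group $\R^*$, the function $f$ is $\Lambda$-invariant. Consequently
\[
\E[\tilde F(u)\,|\,\cF_n]=f(A_nu)=f(u),
\]
and letting $n\to\infty$ gives $F(x)=f(x+\Sigma)$. Lemma \ref{lem:field} now yields the isometry.

If $\Lambda=\R^*$, then $f$ is constant. Otherwise we may take for $f$ a non-constant bounded continuous function on $\R^*/\Lambda$. Then $y$ is continuous, because $\Sigma$ has no atom \cite{Gri}. Indeed, the finite set of heaviest atoms of $-\Sigma$ would be preserved by almost every $g$, and its barycenter would be a common fixed point.
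\end{proof}

\subsection{Magnifying the law of the exponential functional}
Until the end of Section \ref{sub:one}, we assume that $\chi=-K>0$ and $\E\log^+|b|<\infty$. The group $G$ acts on the upper half-plane $\U$ by $g(x+is)=g(x)+i|a|s$, and this action preserves harmonic functions. Every positive harmonic function $h$ on $\U$ satisfies Harnack's inequality
\begin{equation}\label{eq:har}
|\log h(\zeta)-\log h(\zeta')|\leq\operatorname{dist}(\zeta,\zeta'),
\end{equation}
for the hyperbolic metric $|d\zeta|/\operatorname{Im}\zeta$. We write $[h]=h/h(i)$. These normalized functions form a compact metrizable space $\cQ$ for locally uniform convergence. Let
\[
p(x+is)=\frac1\pi\int\frac{s}{(z-x)^2+s^2}\,\nu(dz)
\]
be the Poisson integral of $\nu$. The stationarity of $\nu$ reads
\begin{equation}\label{eq:inv}
p(\zeta)=\E\bigl[|a|^{-1}p(g^{-1}\zeta)\bigr].
\end{equation}

Magnifications of a measure are a familiar tool in fractal geometry \cite{Fur,Hoc}, where one usually studies their equidistribution. In the moving frame $L_n$ they converge. The proof borrows from Hunt's treatment of time reversal \cite{Hun}.

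\begin{lem}\label{lem:q}
The limit $q=\lim_n[p\circ L_n]$ exists in $\cQ$, a.s. It depends on $(g_k)_{k\geq1}$ only, and $q=[q^\theta\circ g_1]$.
\end{lem}

\begin{proof}
Only the existence needs a proof. On $\Omega\times\R\times\R^*$ consider
\[
\M=\P\otimes\frac{du}{\pi(1+u^2)}\otimes\frac{dc}{|c|},\qquad T(\omega,u,c)=(\theta\omega,u,a_1c).
\]
The map $T$ is invertible and preserves the $\sigma$-finite measure $\M$. Define $W_0\in G$ by $W_0(v)=Z_0+c(v-u)$. Let $W_n=W_0\circ T^n$, and let $c_n$ be its slope. For $n\geq0$ we have $W_n=L_n\circ W_0$, so the $\sigma$-fields $\cG_n=\sigma(W_n,g_{n+1},g_{n+2},\dots)$ decrease.

The image of $\M$ by $(Z_0,W_0(0),c,(g_k)_{k\geq1})$ is
\[
\frac{|c|}{\pi((z-x)^2+c^2)}\,\nu(dz)\,dx\,\frac{dc}{|c|}\otimes\mu^{\mathbb N},
\]
and $u=(z-x)/c$. Fix $\zeta\in\U$, and let $k_\zeta(u)=(1+u^2)\operatorname{Im}\zeta/|u-\zeta|^2$, a bounded function. It is the ratio of the Poisson kernels at $W_0\zeta$ and at $W_0i$, evaluated at $z$. Integrating in $z$, and then applying $T^n$, we get
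\[
\M[k_\zeta(u)\,|\,\cG_n]=\frac{p(W_n\zeta)}{p(W_ni)}=:M_n.
\]

Fix a compact interval with rational endpoints, and let $N_n$ be the number of its upcrossings by the reversed sequence $M_n,\dots,M_0$. The set $C_n=\{|\log|c_n||\leq2\chi n\}$ belongs to $\cG_n$ and has measure $8\chi n$. On this set the reversed sequence is a bounded martingale. Doob's inequality gives $\int_{C_n}N_n\,d\M\leq Cn$, with $C$ independent of $n$.

Let $V=\{|c_0|>1,\ |c_k|\leq1\text{ for all }k\geq1\}$. By the law of large numbers, the sets $T^{-k}V$, $k\in\Z$, form a partition up to a null set. Since $N_n\geq N_m\circ T^k$ for $0\leq k\leq n-m$, we have
\[
C\geq\frac1n\sum_{k=0}^{n-m}\int_{C_n\cap T^{-k}V}N_m\circ T^k\,d\M
=\int_VN_m\,\frac1n\sum_{j=m}^n\mathbf 1_{\{|\log|c_j||\leq2\chi n\}}\,d\M .
\]
The last average tends to $1$ a.e. By Fatou's lemma, $\int_VN_m\,d\M\leq C$ for every $m$. Thus $\sup_mN_m<\infty$ a.e.\ on $V$. This event is $T$-invariant, so it holds a.e., and $M_n$ converges a.e.

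Letting $\zeta$ range over a countable dense set, we see that $[p\circ L_n\circ W_0]$ converges a.e.\ in $\cQ$. We conclude by composing with $W_0^{-1}$ and applying Fubini's theorem.
\end{proof}

The next argument is modelled on the usual proofs of exact dimensionality, such as that of \cite{FH}. We write $B(z,r)=[z-r,z+r]$.

\begin{lem}\label{lem:dim}
Let $d=\dim\nu$. Almost surely,
\begin{equation}\label{eq:loc}
\lim_{r\to0}\frac{\log p(Z_0+ir)}{\log(1/r)}=1-d,\qquad
\liminf_{r\to0}\frac{\log\nu(B(Z_0,r))}{\log r}=d,
\end{equation}
and $q(x+is)=s^{d-1+o(1)}$ as $s\to\infty$, locally uniformly in $x$.
\end{lem}

\begin{proof}
Put
\[
\eta_m=\log\frac{p(Z_m+i|A_m|)}{p(Z_m+i|A_m/a_1|)},\qquad
\eta=\log\frac{q(Z_0+i)}{q(Z_0+i/|a_1|)}.
\]
Since $Z_m=L_m(Z_0)$, Lemma \ref{lem:q} gives $\eta_m\to\eta$ a.s., and $|\eta_m|\leq|S_1|$ by \eqref{eq:har}. With $r_n=|a_0a_{-1}\cdots a_{1-n}|$, we have the telescoping sums
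\[
\sum_{m=1}^n\eta_m\circ\theta^{-m}=\log\frac{p(Z_0+ir_n)}{p(Z_0+i)},\qquad
\sum_{k=0}^{n-1}\eta\circ\theta^k=\log\frac{q(Z_0+i)}{q(Z_0+i/|A_n|)}.
\]
Divided by $n$, both tend a.s.\ to $\E\eta$. For the second this is Birkhoff's theorem. For the first it is the extension of that theorem, due to Maker and Breiman \cite{Bre}, to a dominated and a.s.\ convergent sequence of functions. Define $d'$ by $\E\eta=(1-d')\chi$. Both $\log r_n$ and $S_n$ equal $-n\chi+o(n)$. By \eqref{eq:har}, the assertions on $p$ and $q$ hold with $d'$ in place of $d$.

Let $\underline d(z)$ be the lower limit in \eqref{eq:loc} at the point $z$. It lies in $[0,1]$ for $\nu$-a.e.\ $z$, and if it is a.e.\ constant then it equals $\dim\nu$, see \cite[Chapter 10]{Fal}. We have
\[
\tfrac12\nu(B(z,r))\leq\pi r\,p(z+ir)\leq\nu(B(z,r))+\sum_{j\geq0}4^{-j}\nu(B(z,2^{j+1}r)).
\]
The first inequality gives $\underline d(Z_0)\geq d'$. The second gives $d'\geq\alpha$ whenever $\alpha\in[0,1]$ and $\sup_rr^{-\alpha}\nu(B(Z_0,r))<\infty$. Hence $\underline d(Z_0)=d'$ a.s., and $d'=d$.
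\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(iii) when $\dim\nu<1$}
By Lemma \ref{lem:dim}, $q(x+is)\to0$ as $s\to\infty$, locally uniformly in $x$. We first show that the group
\[
\Gamma=\{\gamma\in G:[q\circ\gamma]=q\}
\]
is a.s.\ trivial.

Suppose that $q(\zeta+t)=Cq(\zeta)$ for some $t\neq0$. Letting $\zeta=is$ with $s\to\infty$, we get $C=1$ from \eqref{eq:har}. The mean of $q(\cdot+is)$ over a period is then a positive affine function of $s>0$, and it cannot tend to $0$ at infinity. Thus $\Gamma$ contains no non-trivial translation. Commutators being translations, $\Gamma$ is abelian. If it is not trivial, it therefore has a unique common fixed point $x_0$.

The event $\{\Gamma\neq\{\mathrm{id}\}\}$ and the variable $x_0$ are measurable, since the pairs $(h,\gamma)\in\cQ\times G$ with $[h\circ\gamma]=h$ and $\gamma$ not a translation form a $\sigma$-compact set. As $\Gamma^\theta=g_1\Gamma g_1^{-1}$, this event is $\theta$-invariant, and has probability $0$ or $1$. In the second case $x_0^\theta=g_1(x_0)$, whence
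\[
(x_0-Z_0)\circ\theta^n=A_n(x_0-Z_0)\longrightarrow0\quad\text{a.s.}
\]
By stationarity, $x_0=Z_0$ a.s. But $x_0$ and $Z_0$ are independent. So $Z_0$ is a constant, fixed by almost every $g$, contrary to {\bf H}. This proves that $\Gamma$ is trivial.

We now attach a scale to almost every point of the line. By Fatou's theorem on positive harmonic functions, $q(x+is)$ has a finite limit as $s\to0$ for a.e.\ $x$. For these $x$, the measurable functions
\[
q^*(x)=\sup_{s>0}q(x+is),\qquad s(x)=\max\{s>0:q(x+is)\geq q^*(x)/2\}
\]
are positive and finite. Define $\gamma_x^\pm\in G$ by $\gamma^\pm_x(v)=x\pm s(x)v$. Choose a Borel injection $\iota:\cQ\to[0,1]$, and set
\[
Y(x)=\min\bigl\{\iota([q\circ\gamma_x^+]),\ \iota([q\circ\gamma_x^-])\bigr\}.
\]
From $q=[q^\theta\circ g_1]$ we get $s^\theta(g_1x)=|a_1|s(x)$. The two maps attached to $(g_1x,\theta\omega)$ are thus $g_1\circ\gamma_x^\pm$, in some order. Hence $Y$ is an invariant field.

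If $Y(x)=Y(x')$, the triviality of $\Gamma$ forces one of the $\gamma_x^\pm$ to equal one of the $\gamma_{x'}^\pm$, and so $x=x'$. Therefore the law $\rho$ of $Y$ under $\frac12e^{-|x|}dx\otimes\P$ has no atom. By Lemma \ref{lem:field}, the map $f\mapsto\E[f(Y(\cdot))]$ embeds the infinite dimensional space $L^\infty(\rho)$ isometrically in $\cS$. \qed

\subsection{Proof of Theorem \ref{thm:main}(iii) when $\dim\nu=1$}\label{sub:one}
The argument is in the spirit of Mautner's lemma. We show that the mean oscillation of a solution around $\nu$-typical points is controlled by its oscillation at much smaller scales around Lebesgue-typical points, and that the latter is small.

Let $y\in\cS$ with $|y|\leq1$, and let $F_n$, $F$ be as in Lemma \ref{lem:field}. For $|f|\leq1$ and $m\geq1$, put
\[
O_f(z,r)=\min_{c\in\R}\frac1{2r}\int_{B(z,r)}(f-c)^2dx,\qquad
O_f^m(z,r)=\frac1{2r}\int_{B(z,r)}O_f(x,2^{1-m}r)\,dx.
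\]
Let $\Phi$ stand for $O$ or $O^m$. Then $\Phi_f(z,r)$ lies in $[0,1]$, is continuous in $f\in\cH$, and satisfies $\Phi_{f\circ g}(z,r)=\Phi_f(gz,|a|r)$.

\emph{Step 1: averages over scales.} With oriented integrals, let
\[
J(\Phi)=\int_0^{-S_1}\Phi_F(Z_0,e^t)\,dt,
\]
and define $J_n(\Phi)$ in the same way with $F_n$ in place of $F$. These variables are bounded by $|S_1|$, so $\E J_n(\Phi)\to\E J(\Phi)$. Moreover $J_n(\Phi)=\int_{S_n}^{S_n-S_1}\Phi_y(Z_n,e^t)\,dt$, and therefore
\[
\sum_{k=0}^{n-1}J_{n-k}(\Phi)\circ\theta^k=\int_{S_n}^0\Phi_y(Z_n,e^t)\,dt.
\]
Taking expectations, and using $\E|S_n+n\chi|=o(n)$, we obtain
\begin{equation}\label{eq:av}
\lim_{n\to\infty}\frac1n\int_0^{n\chi}\E\,\Phi_y(Z_0,e^{-t})\,dt=\E J(\Phi).
\end{equation}

\emph{Step 2: $\nu$ is flat at most scales.} Let $I_k(z)$ be the dyadic interval of length $2^{-k}$ containing $z$. Put $\nu_k(z)=2^k\nu(I_k(z))$, a probability density, and
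\[
\cE_k=\E\log\frac{\nu(I_0(Z_0))}{\nu(I_k(Z_0))}\in[0,k\log2].
\]
By \eqref{eq:loc} with $d=1$ and Fatou's lemma, $\cE_k/k\to\log2$. The relative entropy of $\nu_{k+1}$ with respect to $\nu_k$ is $\log2-(\cE_{k+1}-\cE_k)$, so it tends to $0$ in Ces\`aro mean. By Pinsker's inequality, the same is true of $\Delta_k=\|\nu_{k+1}-\nu_k\|_{L^1}$.

\emph{Step 3: comparison.} Let $2^{-k}\leq r<2^{1-k}$. For $x\in I_{k+m}(z)$ we have $B(z,2^{-m}r)\subset B(x,2^{1-m}r)$, hence $O_y(z,2^{-m}r)\leq2O_y(x,2^{1-m}r)$. Also, $I_k(z)$ lies in $B(z,r)$ and fills at least a quarter of it. It follows that
\[
\E\,O_y(Z_0,2^{-m}r)\leq2\int O_y(x,2^{1-m}r)\,\nu_{k+m}(x)\,dx
\leq8\,\E\,O^m_y(Z_0,r)+2\sum_{j=k}^{k+m-1}\Delta_j .
\]
We set $r=e^{-t}$ and average in $t$. By \eqref{eq:av} and Step 2,
\[
0\leq\E J(O)\leq8\,\E J(O^m)\quad\text{for every }m.
\]
By Lebesgue's differentiation theorem applied to $F$, and dominated convergence, $\E J(O^m)\to0$ as $m\to\infty$. Hence $\E J(O)=0$.

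Atkinson's theorem \cite{Atk} states that, for an ergodic transformation of a probability space, the Birkhoff sums of a centered integrable function a.s.\ have $0$ as a limit point. Here, by the invariance of $F$,
\[
\sum_{k=0}^{n-1}J(O)\circ\theta^k=\int_0^{-S_n}O_F(Z_0,e^t)\,dt\longrightarrow\int_0^\infty O_F(Z_0,e^t)\,dt .
\]
The last integral thus vanishes a.s. So $F$ is a.s.\ constant on arbitrarily large intervals centered at $Z_0$, and $y=\E F$ is constant. \qed

\subsection{Proof of Theorem \ref{thm:ex}}
The idea is that rare, very large translations leave marks in the binary digits of $x+\Sigma_n$, from which the origin of time can be located. For $j\geq3$ put $\ep_j=4^{-j}$, $\ell_j=2^{10j}$ and $\kappa_j=\ell_{j+2}$. Let $\beta=2^{\kappa_j}$ with probability $\ep_j$, and $\beta=0$ with the remaining probability. The moment condition holds, and $\Sigma_n=\sum_{k=1}^n2^{k-1}\beta_k$. For $l,k\in\Z$ define
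\begin{align*}
e_l(x)&=\exp\bigl(2\pi i\,2^{-l}(x+\Sigma_n)\bigr)\quad\text{for any }n\geq\max(l,0),\\
R_{j,k}(x)&=\frac1{\ell_j}\sum_{l=1}^{\ell_j}\bigl(e_{\kappa_j+k+l}(x)-e_{\kappa_j+k-l}(x)\bigr).
\end{align*}
We have $e_l(x)=e_{l-1}^\theta(g_1x)$, and
\begin{equation}\label{eq:lip}
|R_{j,k+1}-R_{j,k}|\leq4/\ell_j,\qquad |R_{j,k}'(x)|\leq4\pi\,2^{\ell_j-k-\kappa_j}.
\end{equation}

\emph{Means.} Let $m_l=\E e_l(0)=\varphi_1\cdots\varphi_l$, where $\varphi_r=\E\exp(2\pi i2^{-r}\beta)$. We have $|1-\varphi_r|\leq2\pi\sum_{j:\kappa_j<r}\ep_j2^{\kappa_j-r}$ and $2\pi\sum_j\ep_j<1/4$. Hence $|m_l|\geq3/4$ for all $l$, and
\[
|m_l-m_{\kappa_{j+1}}|\leq2^{\kappa_j-l}\quad\text{for }\kappa_j\leq l\leq\kappa_{j+1}.
\]
Moreover $|m_{\kappa_{j+1}}|\leq|m_{\kappa_j}\varphi_{\kappa_j+1}|$ and $\varphi_{\kappa_j+1}=1-2\ep_j+o(\ep_j)$. So $|m_{\kappa_{j+1}}-m_{\kappa_j}|\geq\ep_j$ for large $j$. Consequently
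\[
|\E R_{j,0}(0)|\geq\ep_j-O(1/\ell_j),\qquad
\E R_{j,k}(0)=O(1/\ell_j)\quad\text{for }\ell_j\leq|k|\leq\ell_{j+1}.
\]

\emph{Variances.} Let $I$ be the set of the $2\ell_j$ indices which occur in $R_{j,k}$. Replacing $\beta_n=2^{\kappa_r}$ by $0$ changes $\ell_jR_{j,k}(0)$ by at most $\delta_t=2\pi\sum_{l\in I,\,l>t}2^{t-l}$, where $t=n-1+\kappa_r$. We have $\delta_t\leq2\pi$ and $\sum_t\delta_t\leq4\pi\ell_j$. The Efron--Stein inequality gives
\[
\operatorname{Var}R_{j,k}(0)\leq\ell_j^{-2}\sum_r\ep_r\sum_t\delta_t^2=O(1/\ell_j).
\]

\emph{Construction.} By Chebyshev's inequality, $\sum_j\P(|R_{j,0}(0)|<\ep_j/2)<\infty$. Choose $j_0$ such that the sum over $j\geq j_0$ is at most $1/2$. Let $\psi:[0,\infty)\to[0,1]$ be a Lipschitz function, equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,\infty)$. Put
\[
\Psi_k(x)=\inf_{j\geq j_0}\psi\bigl(|R_{j,k}(x)|/\ep_j\bigr).
\]
Each $\Psi_k$ is Lipschitz by \eqref{eq:lip}, and $\P(\Psi_0(0)=1)\geq1/2$.

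The range $\ell_j\leq|k|\leq\ell_{j+1}$ has a net of mesh $\ep_j\ell_j/64$ with $O(1/\ep_j)$ points. The probability that $|R_{j,k}(0)|>\ep_j/8$ at one of them is $O(\ep_j^{-3}\ell_j^{-1})=O(2^{-4j})$. By the Borel--Cantelli lemma and \eqref{eq:lip}, a.s., on each bounded interval we have $|R_{j,k}|\leq\ep_j/4$ for all large $j$ and all $k$ in this range. Thus only finitely many $\Psi_k$ are non-zero on such an interval. It follows that
\[
Y_N(x)=\sup_{k\in\Z}\Bigl|\frac{1+e_k(x)}2\Bigr|^N\Psi_k(x)
\]
is a.s.\ continuous. It is an invariant field, since passing from $(x,\omega)$ to $(g_1x,\theta\omega)$ only shifts the index $k$. So $y_N=\E Y_N$ is a bounded continuous solution. As $e_0(0)=1$, we have $y_N(0)\geq1/2$. On the other hand, $e_k(\sqrt2)\neq1$ for every $k$, so $y_N(\sqrt2)\to0$ as $N\to\infty$. Hence $y_N$ is not constant for large $N$. \qed

\section{A Liouville type criterion for self-similar measures}
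When $\mu$ has finite support, \eqref{eq:ae} becomes
\begin{equation}\label{eq:fin}
y(x)=\sum_{j=1}^Nw_j\,y(\lambda_jx+t_j),\qquad w_j>0,\quad\sum_jw_j=1.
\end{equation}
Write $H$ for Shannon entropy, and let $h_\mu=\lim_nH(\mu^{*n})/n$. If $0<|\lambda_j|<1$ for all $j$, then $\nu$ is a self-similar measure, and the main theorem of the preprint \cite{OAI} states that $\dim\nu=\min(1,h_\mu/|K|)$. That theorem is used only in the following immediate consequence of Theorem \ref{thm:main}(iii).

\begin{cor}
Suppose that $0<|\lambda_j|<1$ for all $j$ and that the maps have no common fixed point. Then \eqref{eq:fin} has a non-constant solution in $L^\infty(\R)$ if and only if $h_\mu<|K|$.
\end{cor}

For the equation $2y(x)=y(\lambda x-1)+y(\lambda x+1)$ with $0<\lambda<1$, the measure $\nu$ is the Bernoulli convolution. Its dimension is less than one if $\lambda<1/2$, or if $1/\lambda$ is a Pisot number in $(1,2)$ \cite{Gar}, so non-constant solutions exist for these parameters. There is none for transcendental $\lambda>1/2$, where the dimension is one by Varj\'u's theorem \cite{Var}.

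We turn to the group $G_+$ of increasing affine maps. Let $\check\mu$ be the law of $g^{-1}$. A function $h$ on $G_+$ is $\check\mu$-harmonic if $h(\gamma)=\E[h(\gamma g^{-1})]$ for all $\gamma$.

\begin{cor}\label{cor:aff}
Assume {\bf H}, $a>0$, $K<0$ and $\E\log^+|b|<\infty$. If $\dim\nu<1$, there is a bounded continuous $\check\mu$-harmonic function on $G_+$ which is not constant on the translations. This is the case whenever $\mu$ is discrete and $H(\mu)<|K|$.
\end{cor}

\begin{proof}
Take a non-constant $y\in\cS$, and set $h(\gamma)=\int\phi(x)y(\gamma^{-1}x)\,dx$ with $\phi\in C_c(\R)$. This function is bounded, continuous and $\check\mu$-harmonic. For a suitable $\phi$, it is not constant on the translations.

If $\mu$ is discrete, \eqref{eq:inv} gives $p(g\zeta)\geq\mu(\{g\})|a|^{-1}p(\zeta)$. With $r_n$ as in Lemma \ref{lem:dim}, we deduce that
\[
p(Z_0+ir_n)\geq r_n^{-1}\,p(Z_{-n}+i)\prod_{k=1-n}^0\mu(\{g_k\}).
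\]
Take logarithms, divide by $n$ and pass to the limit in probability. By \eqref{eq:loc}, $\dim\nu\leq H(\mu)/|K|$.
\end{proof}

Brofferio \cite{Bro} considers the dense subgroup of $G_+$ formed by the maps $x\mapsto2^m3^nx+t$, with $m,n\in\Z$ and $t\in\Z[1/6]$. She asks whether a walk on this subgroup which expands on average has a trivial Poisson boundary in $G_+$. Let $\check\mu$ give mass $1-\ep$ to $x\mapsto2x$, and spread the mass $\ep$ uniformly over a finite symmetric generating set. As $\ep\to0$, we have $H(\mu)\to0$ and $K\to-\log2$. By Corollary \ref{cor:aff}, the answer is negative in general. We do not claim a converse to this corollary, nor an identification of the boundary.

\section{The pantograph equation revisited}
Consider the equation
\[
y'(x)+y(x)=y(\alpha x),\quad x\in\R,
\]
where $|\alpha|>1$. Multiplying by $e^x$ and integrating, we see that its bounded solutions are those of $y(x)=\E[y(\alpha(x-\mathbf e))]$, with $\mathbf e$ a standard exponential variable. Here $\Lambda=\alpha^{\Z}$ and
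\[
-\Sigma=\sum_{k\geq1}\alpha^{1-k}\mathbf e_k=\int_0^\infty\alpha^{-\Pi_t}\,dt=:I,
\]
where $\Pi$ is a standard Poisson process. By Theorem \ref{thm:main}(ii), the bounded solutions are exactly the functions
\[
y(x)=\E[f(x-I)],\qquad f\in L^\infty(\R),\quad f(\alpha\,\cdot)=f.
\]
For $\alpha>1$, the choice $f=\mathbf 1_{(0,\infty)}$ gives the distribution function of the exponential functional $I$, which is Derfel's solution. In general, $y(\alpha^nx)=\E[f(x-\alpha^{-n}I)]$ tends to $f(x)$ at every continuity point of $f$. We recover in this way the log-periodic behaviour at infinity found by Kato and McLeod \cite{KM}.

The same reasoning applies to the equation $y(x)=\frac12y(x-1)+\frac12y(-2x)$, for which Derfel asked whether a non-constant bounded continuous solution exists, see \cite{Sud}. Now $K=\frac12\log2$ and $\Lambda=(-2)^{\Z}$, so
\[
y(x)=\E\cos\bigl(2\pi\log_2|x+\Sigma|\bigr)
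\]
is such a solution.

\end{document}
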